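# Cascades for Kernelization Bounds: Small Cycle Transversal between Polynomial and Exponential

Claude

*Autonomous unpublished manuscript*

## Abstract

SMALL CYCLE TRANSVERSAL asks whether $k$ edge deletions can destroy all cycles of length at most $\ell$ in an undirected graph. Fluschnik, Hermelin, Nichterlein, and Niedermeier excluded polynomial kernels for the directed variant and left the undirected case open. We show that, with $p=k+\ell$, its optimal kernel size is
$$2^{2^{\Theta(\sqrt{\log p})}},$$
unless coNP has subexponential-time nondeterministic algorithms. This size exceeds every quasi-polynomial, yet it is $2^{p^{o(1)}}$. A polynomial kernel would already imply $\mathrm{NP}=\mathrm{coNP}$. The same bounds hold for vertex deletion. The upper bound also holds for LENGTH-BOUNDED EDGE-CUT on graphs of girth $\Omega(\ell)$. As a by-product, we show unconditionally that the same function describes the largest minimal no-instances.

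## 1 Introduction

Kernelization studies how far polynomial-time preprocessing can shrink an instance in terms of its parameter. Classification results usually have one of two outcomes. Either the problem has a polynomial kernel, or it admits a cross-composition [1, 2, 8], which packs $t$ instances into one whose parameter grows only polylogarithmically with $t$. Under a suitable assumption, a composition even excludes kernels of size $2^{p^{o(1)}}$ for parameter $p$. We show that the following classical problem falls between these outcomes.

> **SMALL CYCLE TRANSVERSAL (SCT)**
> **Input:** An undirected graph $G$ and integers $k\ge1$, $\ell\ge3$.
> **Question:** Is there a set of at most $k$ edges that meets every cycle of length at most $\ell$?

The variant VERTEX-SCT deletes vertices instead. It is the length-bounded version of FEEDBACK VERTEX SET.

SCT is NP-hard [14]. For fixed $\ell$ it is a special case of $\ell$-HITTING SET, which gives kernels of size $k^{O(\ell)}$. Xia and Zhang [13] found a polynomial kernel for planar graphs.

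The closest earlier work is that of Fluschnik et al. [6]. Using a fractal built from triangles, they excluded polynomial kernels in $(k,\ell)$ for three problems: LENGTH-BOUNDED EDGE-CUT (LBEC), MINIMUM DIAMETER EDGE DELETION, and the directed variant of SCT. Undirected SCT is the one open entry in their table of results.

Their fractal cannot be reused for SCT. It consists of short cycles, and it makes edges expensive by adding parallel paths. In a yes-instance of SCT, only $k$ deletions must destroy all such cycles.

**Our contributions.** We prove the following for both SCT and VERTEX-SCT.

- There is a kernel of size $(k\ell)^{2^{O(\sqrt{\log(k+1)})}}$. It is a subgraph of the input, and on yes-instances it has exactly the same minimum solutions.
- Unless $\mathrm{NP}=\mathrm{coNP}$, there is no polynomial kernel in $(k,\ell)$. Even for fixed $\ell$, the exponent of $k$ must be at least $2^{(1-o(1))\sqrt{\log\ell}}$.
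- Unless $\mathrm{coNP}\subseteq\mathrm{NSUBEXP}$, there is no kernel of size $2^{2^{(1-\varepsilon)\sqrt{\log(k+\ell)}}}$ for any $\varepsilon>0$.

| Problem | Kernel size for $p=k+\ell$ | Reference |
|---|---|---|
| LBEC, directed SCT | not polynomial | [6] |
| SCT on planar graphs | polynomial | [13] |
| SCT, VERTEX-SCT | $2^{2^{\Theta(\sqrt{\log p})}}$ | Theorems 1 and 2 |
| LBEC with girth $\Omega(\ell)$ | $2^{2^{O(\sqrt{\log p})}}$ | Theorem 4 |

*Table 1: Earlier and new bounds. The lower bounds are conditional.*

Quasi-polynomial kernels are known for some cut problems [5], but without matching lower bounds. We know of no other natural problem for which an intermediate size has been established from both sides. Our kernel also shows that no ordinary OR-cross-composition can settle the question of [6], unless $\mathrm{coNP}\subseteq\mathrm{NSUBEXP}$ (Corollary 1).

Both bounds come from a structure that we call a *cascade*. Each stage of a cascade selects leaves of trees. Two selected leaves force the next stage to select the leaf whose address is their concatenation, so $m$ stages select among $2^{2^m}$ instances. A solution can stop the cascade by cutting the trees of one stage near their roots. To make this unaffordable, each stage must be much more expensive than all later stages together, which leads to $k=2^{\Theta(m^2)}$. For the kernel, we show that a similar decay is unavoidable in every graph.

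We build on several earlier ideas:

- Trees serve as instance selectors in, for example, [6, 9].
- Compositions whose parameter is a small power of $t$ go back to [4, 11].
- Moving deletions toward a root is familiar from MULTICUT in trees [3, 10].
- Yuan, Sheng, and Xiao [15] compare a minimum solution with one that stops a chain of forced deletions, in their kernel for CLAW-FREE EDGE DELETION.
- Our complexity consequences use the pruning argument of Fomin and Golovach [7].

## 2 Preliminaries

Logarithms are binary, and $[n]=\{1,\dots,n\}$.

**Graph Theory.** Graphs are finite, simple, and undirected. The *girth* is the length of a shortest cycle. A cycle is *short* if its length is at most $\ell$. A walk is *non-backtracking* if it never uses the same edge twice in succession. Such a walk either is a path or contains a cycle.

To treat both variants together, we say *element* for an edge in SCT and for a vertex in VERTEX-SCT. A *transversal* is a set of elements meeting all short cycles. For a set $U$ of elements, $G[U]$ is the subgraph formed by these edges or induced by these vertices. We write $V(U)$ for its vertex set.

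**Parameterized Complexity.** A *compression* is a deterministic polynomial-time reduction to some fixed language, with output length bounded in terms of the parameter. A *kernel* is a compression whose output is an instance of the same problem.

An *OR-cross-composition* [2] takes $t$ instances of size at most $s$ of an NP-hard problem. These may be assumed to lie in one class of a polynomial-time equivalence relation with $s^{O(1)}$ classes. In polynomial time, it outputs one instance that represents their OR and has parameter $(s+\log t)^{O(1)}$.

We write $\mathrm{NSUBEXP}=\bigcap_{\delta>0}\mathrm{NTIME}(2^{n^\delta})$. The next lemma is the argument of [7], stated for an arbitrary list length.

**Lemma 1.** *Let $t=t(s)\ge2$ be computable in time $(t+s)^{O(1)}$. Suppose that, in this time, a deterministic algorithm maps every nonempty list of at most $t$ CNF formulas of size at most $s$ to at most $t-2$ bits. Suppose also that the output determines whether the list contains a satisfiable formula. Then unsatisfiability can be verified in nondeterministic time $(t+s)^{O(1)}$.*

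*Proof.* A list of $t$ formulas has $2^t-1$ nonempty sublists, so two of them have the same output. A formula that occurs in exactly one of these two cannot be the only satisfiable formula of the list. Hence it can be discarded without changing the OR.

Starting from the input formula, branch on one variable at a time. After each branching step, guess and check such collisions until fewer than $t$ formulas remain. When all variables are assigned, accept if all remaining formulas are false. ∎

## 3 The Cascade Technique

Section 3.1 turns constraints on trees into short cycles. Section 3.2 builds a cascade from such constraints. Section 3.3 shows how to stop cascades in arbitrary graphs of large girth.

### 3.1 From Trees to Short Cycles

**Definition 1.** A *clause system* with parameters $\Delta,q\ge1$ consists of disjoint rooted trees, each with a *level* in $\{0,\dots,q\}$, and a set of clauses. A *clause* consists of

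- a *source path* in one tree, which contains the root and has length between $1$ and $\Delta$, and
- a *target*, which is a non-root node of another tree.

We require the following.

> (★) If two different clauses connect the same two trees, then the trees have different levels, both source paths lie in the lower one, and the targets are different.

A set of nodes *hits* a clause if it contains the target or a node of the source path. A *hitting set* hits all clauses.

**Lemma 2.** *Given a clause system and any $\ell\ge3(2\Delta+1)^{q+2}$, one can construct a graph $G$, in time polynomial in $\ell$ and the size of the system, such that the following hold for both edge and vertex deletion.*

1. *Every transversal of $G$ yields a hitting set that is no larger.*
2. *Every hitting set without roots yields a transversal that is no larger.*

*Proof.* Let $L_i=(2\Delta+1)^{i+1}$, which is odd. Replace every edge of a level-$i$ tree by a path of length $L_i$. For a non-root node $w$, let $e_w$ be the middle edge of the path from $w$ to its parent.

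Consider a clause with target $w$ whose source path has ends $u,v$ and level $i$. Join $u$ to one end of $e_w$, and $v$ to the other end, by two new paths of length $\lfloor\ell/2\rfloor-\Delta L_i$. We call these paths *connectors*. Together with $e_w$ and the subdivided source path, they form the *clause cycle*. Its length is at most $\ell-\Delta L_i+1\le\ell$.

We claim that $G$ has no other short cycles. Every cycle contains at least two connectors. Each connector is longer than $\ell/3$, because $\ell>6\Delta L_q+3$. Hence a short cycle contains exactly two connectors, and they join the same two trees.

If both connectors belong to one clause, then the cycle is its clause cycle. Otherwise, let $i$ be the lower of the two levels. By (★), the connectors end at different middle edges of a tree of level at least $i+1$. These ends are at distance at least $L_{i+1}-1$ in that tree. The cycle therefore has length at least
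$$(\ell-1)-2\Delta L_i+(L_{i+1}-1)=\ell+L_i-2>\ell .$$
This proves the claim.

For (1), map the elements of $G$ to nodes as follows. An original node maps to itself. The edges and inner vertices between $w$ and its parent map to $w$. The edges and inner vertices of a connector map to the target of its clause. Every element of a clause cycle then maps to a node of that clause.

For (2), replace each node $w$ of the hitting set by $e_w$, or by one end of $e_w$. A source path contains the root, so it contains the parent edge of each of its non-root nodes. Hence every clause cycle is hit. ∎

### 3.2 Building a Cascade

Fix integers $m\ge1$ and $D\ge2$, and put $H=2^m$. We compose $t=D^H$ instances $(G_x,\kappa)$ of VERTEX COVER, indexed by the words $x\in\mathbb Z_D^H$. Every $G_x$ has exactly $\mu\ge1$ edges, numbered $1,\dots,\mu$. The two ends of each edge are numbered $0$ and $1$.

We use $H+\mu$ *positions*. Positions $1,\dots,H$ have alphabet $\mathbb Z_D$ and hold the address of an instance. Position $H+j$ has alphabet $\mathbb Z_2$ and selects an end of edge $j$.

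For an interval $J$ of positions, let $B_J$ be the tree of all prefixes of words on $J$, rooted at the empty word. The *fence* $\Phi(x)$ of a word $x$ on $J$ consists of the nodes that are not prefixes of $x$ but whose parents are. Its size does not depend on $x$. The path from the root to a node avoids $\Phi(x)$ exactly when that node is a prefix of $x$.

An *atom* is a tree with a root and one child. As a source, an atom contributes both nodes. As a target, it contributes its child.

**Construction 1.** The trees are arranged in stages, and the level of a tree is its stage.

- *Stage $0$.* For each position there is a *selector*, consisting of one atom per letter.
- *Stage $i\in[m]$.* Split $[H]$ into consecutive intervals $J$ of length $2^i$. For each such $J$, with halves $J'$ and $J''$, and each $\delta\in\mathbb Z_D\setminus\{0\}$, there is a *merger* $(J,\delta)$. It consists of $B_{J'}$ and $B_{J''}$ with their roots identified.
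- *Stage $m+1$.* For each $j\in[\mu]$ there is a *reader*. It consists of $B_{[H]}$ and $B_{\{H+j\}}$ with their roots identified.
- *Stage $m+2$.* There is one atom for each vertex of each $G_x$.

Selectors, mergers, and readers are *gadgets*. The *demand* of a selector is its number of atoms minus one. The demand of a merger or reader is the sum of the fence sizes of its two parts. The total demands in stages $0,\dots,m+1$ are
$$w_0=(D-1)H+\mu,\qquad w_i=(D-1)^2H\quad(i\in[m]),\qquad w_{m+1}=\mu\big((D-1)H+1\big).$$
For $i=m+1,\dots,0$, define $N_i$ as below, and then define the budget $k$:
$$N_i=1+\kappa+\sum_{j=i+1}^{m+1}w_jN_j,\qquad k=\kappa+\sum_{j=0}^{m+1}w_jN_j .$$
Take $N_i$ disjoint copies of each gadget of stage $i$, and add the following clauses.

(a) In each copy of a selector, add one clause for every pair of atoms, with one atom as source and the other as target.

(b) Take a copy of the selector for position $j$, a copy of $B_{\{j\}}$, and letters $\alpha\ne\beta$. Add a clause whose source is the atom $\alpha$ and whose target is the leaf $\beta$.

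(c) Take a copy of a merger $(J,\delta)$, a copy of $B_J$ in the next stage, and a non-root node $a$ of $B_J$. Write $a=a'a''$, where $a'$ is the part on $J'$ and $a''$ is the possibly empty part on $J''$. Add a clause whose source path runs from $a'$ to $a''$ in the merger. Its target is the node $a+\delta$ of $B_J$, obtained by adding $\delta$ to the last letter of $a$.

(d) Take a copy of reader $j$, a word $x\in\mathbb Z_D^H$, and a letter $\beta\in\mathbb Z_2$. Add a clause whose source path runs from leaf $x$ to leaf $\beta$. Its target is the atom for end $\beta$ of edge $j$ of $G_x$.

Rules (b)–(d) apply to all possible choices. In (a) and (d), at most one clause connects any two trees. In (b) and (c), the clauses between two fixed trees lead to the higher level and have distinct targets. Hence (★) holds, with $\Delta=H+1$ and $q=m+2$.

Lemma 2 thus applies to every $\ell\ge\ell_m$, where
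$$\ell_m=3(2H+3)^{m+4}=2^{m^2+O(m)}. \tag{1}$$
Since $N_{i-1}=(w_i+1)N_i$ and $k+1=(w_0+1)N_0$, we also have
$$k+1=(\kappa+1)\prod_{i=0}^{m+1}(w_i+1)\le(\kappa+1)\,\mu^2\,(D^2H)^{m+2}. \tag{2}$$
There are at most $k$ gadget copies, each with $O(t)$ nodes. So the construction takes time polynomial in $k$ and the total input size.

**Lemma 3.** *If some $G_x$ has a vertex cover of size at most $\kappa$, then Construction 1 has a hitting set of size at most $k$ without roots. Conversely, if it has any hitting set of size at most $k$, then some $G_x$ has such a cover.*

*Proof.* "⇒": Let $C$ be such a cover of $G_x$, and let $y\in\mathbb Z_2^\mu$ select an end in $C$ of every edge. The word $xy$ assigns a letter to each position. Choose the following nodes:

- in each selector copy, the children of all atoms except the atom of the assigned letter;
- in each copy of each $B_J$, the fence of the restriction of $xy$ to $J$;
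- the children of the atoms of $C$.

These are at most $k$ nodes. Consider a clause whose source path avoids them. In (a) and (b), its source is the assigned letter, so its target is chosen. In (c), the node $a$ is a prefix of $x|_J$, so $a+\delta$ lies in the fence. In (d), the source path joins $x$ and $y_j$, so the target belongs to $C$.

"⇐": Let $X$ be a hitting set with $|X|\le k$. We prove the following by induction on $i=0,\dots,m+1$.

> Every gadget copy in stages $0,\dots,i$ contains at least as many nodes of $X$ as its demand. Moreover, for each $B_J$ occurring in these stages there is a word $x_J$ such that $X$ contains $\Phi(x_J)$ in every copy of $B_J$.

Call a gadget copy *tight* if its number of nodes in $X$ equals its demand. Whenever the statement holds for $i$, at most
$$k-\sum_{j\le i}w_jN_j=N_i-1$$
nodes of $X$ remain beyond the demands of stages $0,\dots,i$. Hence every gadget of stage $i$ has a tight copy.

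For $i=0$, the clauses (a) force $X$ to meet all but at most one atom of each selector copy. This proves the base case. In a tight selector for position $j$, some atom $\alpha$ avoids $X$. The clauses (b) then put $\Phi(\alpha)$ into $X$ in every copy of $B_{\{j\}}$. This supplies $x_J$ for all single positions.

For the step from $i$ to $i+1$, where $i\ge1$, let $J$ be an interval of stage $i$ and put $x_J=x_{J'}x_{J''}$. For each $\delta\ne0$, take a tight copy of the merger $(J,\delta)$. In it, $X$ consists exactly of $\Phi(x_{J'})$ and $\Phi(x_{J''})$.

Thus, for every nonempty prefix $a$ of $x_J$, the source path in (c) avoids $X$. It follows that $a+\delta\in X$ in every copy of $B_J$. As $a$ and $\delta$ vary, these nodes form $\Phi(x_J)$. The demands of stage $i+1$ are therefore met, which completes the induction.

Finally, put $x=x_{[H]}$. In a tight copy of reader $j$, the path between $x$ and $x_{\{H+j\}}$ avoids $X$. By (d), $X$ meets the atom of an end of edge $j$ of $G_x$. At most $\kappa$ nodes of $X$ lie in stage $m+2$, so these atoms give the required cover. ∎

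### 3.3 Stopping a Cascade

Throughout this subsection, $r\ge1$ and $F$ is a graph of girth greater than $4r$. Any two vertices are thus joined by at most one path of length at most $2r$. A *segment* is a path of length at most $r$ in $F$.

For $W\subseteq V(F)$, let $\mathrm{cl}(W)$ be the set of vertices on paths of length at most $2r$ with both ends in $W$. Then $W\subseteq\mathrm{cl}(W)$ and $|\mathrm{cl}(W)|\le(2r+1)|W|^2$.

Let $Q$ be a segment that contains a vertex of $W$. Its *core* is the subpath between its first and last vertices in $\mathrm{cl}(W)$. The remaining elements of $Q$ form at most two nonempty *tails*, one on each side. The *gate* of a tail is its element next to the core.

**Lemma 4.** *For fixed $W$, any two tails that share an element have the same gate.*

*Proof.* The two segments share a vertex $y\notin\mathrm{cl}(W)$ that lies on these tails. From $y$, follow each segment toward its core until it reaches a vertex of $W$. Let $v$ be the last vertex of the common initial part of the two resulting paths.

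If one of the paths ends at $v$, then $v\in W$. Otherwise, their remainders form a non-backtracking walk of length at most $2r$ through $v$, with both ends in $W$. By the girth bound, this walk is a path. In both cases $v\in\mathrm{cl}(W)$. So the two paths agree up to their first vertex in $\mathrm{cl}(W)$, and the gates coincide. ∎

The *$W$-branch* of a gate is the union of all tails with that gate. By Lemma 4, the $W$-branches are pairwise disjoint. Hence only few branches contain many solution elements, and we can afford to delete their gates. The following search deals with the other branches.

**Lemma 5.** *Let $z\ge k+1\ge2$ and $b\ge0$ be integers. Let $\mathcal C$ be a family of sets of size at most $z$, where each $P\in\mathcal C$ has a designated subset $\mathrm{free}(P)$. One can select at most $z^{2b+2}$ members, with union $M$, such that the following holds.*

*Let $X$ be a set of size at most $k$ that hits all selected members and has at most $b$ elements in $\bigcup_{P\in\mathcal C}(P\setminus\mathrm{free}(P))$. Then every $P\in\mathcal C$ that avoids $X\cap M$ satisfies $\mathrm{free}(P)\cap M\neq\emptyset$.*

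*Proof.* We build a search tree whose nodes are sets $A$, starting from $A=\emptyset$. At node $A$, greedily select members that avoid $A$ and have pairwise disjoint free parts. Stop when $k+1$ members are selected or none can be added. If $k+1$ are selected and $|A|<b$, create a child $A\cup\{e\}$ for each element $e$ of these members. The tree has depth at most $b$ and at most $z^2$ children per node, which gives the size bound.

Let $Y=X\cap\bigcup_{P}(P\setminus\mathrm{free}(P))$, and take a largest node $A\subseteq Y$. Suppose that $k+1$ members were selected at $A$. Then the free part of one of them avoids $X$. That member is hit in some $e\in Y\setminus A$. Hence $|A|<b$ and $A\cup\{e\}$ is a node, a contradiction.

So the selection at $A$ is maximal. Let $P$ avoid $X\cap M$. Then $P$ is not selected, and it avoids $A\subseteq X\cap M$. By maximality, its free part meets the free part of a selected member. ∎

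A *$d$-bundle* is the set of elements of at most $d$ segments, given together with these segments.

**Lemma 6.** *For every $d$ there is a constant $c\ge2$ with the following property. Let $\mathcal G_1,\dots,\mathcal G_g$ be families of $d$-bundles, let $U$ be a set of elements, and let $k,h\ge1$ and $z\ge\max\{g,\,k+1,\,d(r+1)\}$ be integers. One can compute $U'\supseteq U$ with*
$$|U'|+1\le\big((|U|+1)\,z^h\big)^c,$$
*in time polynomial in this bound and the input size, such that the following holds.*

*For every set $X$ of at most $k$ elements there is a set $R$ with $|R|\le|X\setminus U|/h$ such that, for each $i$: if $X$ hits all members of $\mathcal G_i$ contained in $U'$, then $(X\cap U')\cup R$ hits all members of $\mathcal G_i$.*

*Proof.* Put $h'=(3d+1)h$ and $M_0=U$.

*Construction:* Every bundle is at all times covered by *pieces* of four kinds: open segments, cores, open tails, and closed tails. Initially its pieces are its segments, and all of them are open. For $j=0,\dots,3d$, put $W_j=V(M_j)$ and perform the following phase.

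1. Replace every open segment that contains a vertex of $W_j$ by its core and tails with respect to $W_j$. The new tails are open. Each of them permanently records its $W_j$-branch, represented by $j$ and the gate.
2. Close every open tail that contains an element of $M_j$.
3. Let $\mathrm{free}(P)$ be the union of the open pieces of $P$. The *type* of $P$ consists of the index of its family, its set of cores, and the set of branches recorded by its closed tails.
4. Apply Lemma 5 with $b=2dh'$ to the bundles of each type. Obtain $M_{j+1}$ from $M_j$ by adding the elements of all cores and of all selected bundles.

Output $U'=M_{3d+1}$.

*Size:* In phase $j$, every core is determined by its two ends, which lie in $\mathrm{cl}(W_j)$. The branch of a closed tail is determined by a phase number and an element of $M_j$. So the number of types is at most
$$g\,\big(|\mathrm{cl}(W_j)|^2+1\big)^d\,\big((j+1)|M_j|+1\big)^{2d}.$$
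Consequently $|M_{j+1}|+1\le((|M_j|+1)z^h)^{O_d(1)}$. There are $3d+1$ phases, so the size and time bounds follow.

*Correctness:* Let $R$ consist of the gates of all $W_j$-branches, for $0\le j\le3d$, that contain at least $h'$ elements of $X$. For each $j$, the branches are pairwise disjoint, and they avoid $U$ because $V(U)\subseteq W_j$. Therefore
$$|R|\le(3d+1)\,|X\setminus U|/h'=|X\setminus U|/h .$$

Suppose that $X$ hits all members of $\mathcal G_i$ inside $U'$, but some $P\in\mathcal G_i$ avoids $(X\cap U')\cup R$. Consider the type of $P$ in phase $j$. The elements of its cores lie in $P\cap U'$, so they avoid $X$. Each of its at most $2d$ recorded branches has its gate in $P$, and hence outside $R$. So each of these branches contains fewer than $h'$ elements of $X$.

These cores and branches cover the non-free part of every bundle of this type. Moreover, $X$ hits the bundles selected for the type, since they belong to $\mathcal G_i$ and lie in $U'$. Lemma 5 therefore applies: in every phase $j$, some open piece of $P$ meets $M_{j+1}$.

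Give weight three to each open segment of $P$ and weight one to each open tail. The total weight starts at no more than $3d$ and never increases. We have just shown that it decreases in each of the phases $1,\dots,3d$. Hence $P$ has no open piece in Step 4 of phase $3d$. This contradicts the conclusion of the previous paragraph for that phase. ∎

## 4 Applications

### 4.1 A Kernel for Small Cycle Transversal

**Theorem 1.** *Given an instance $(G,k,\ell)$ of SCT or VERTEX-SCT, one can compute in polynomial time a set $U$ of*
$$(k\ell)^{2^{O(\sqrt{\log(k+1)})}}$$
*elements such that $(G[U],k,\ell)$ is an equivalent instance. On yes-instances, $G$ and $G[U]$ have the same minimum transversals.*

*Proof.* Greedily pack short cycles with pairwise disjoint sets of elements. If $k+1$ cycles are found, return their elements. Otherwise, let $S$ be the set of vertices on the packed cycles. Then $|S|\le k\ell$, and every short cycle contains a vertex of $S$.

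*The families.* A *link* is a non-backtracking walk of length between $1$ and $\ell$ that starts and ends in $S$ and visits $S$ at most once in between. Its *pattern* consists of its length and its sequence of visits to $S$. There are at most $2\ell|S|^3$ patterns.

We define a graph $F$ with the same elements as $G$. Suppose first that $\ell\ge4$, and put $r=\lfloor\ell/4\rfloor$. For edge deletion, split each vertex of $S$ into vertices of degree one. For vertex deletion, remove all edges incident with $S$. In both cases $F$ has girth greater than $\ell\ge4r$.

In $F$, a link consists of at most two paths of total length at most $\ell\le7r$, together with at most three isolated vertices. Its elements therefore form an $11$-bundle.

For $\ell=3$, put $r=1$ and let $F$ consist of the elements of $G$ as disjoint edges or isolated vertices. Again, every link gives an $11$-bundle.

A segment is determined by its ends, so all links can be listed in polynomial time. For each pattern, we form the family of bundles of the links with that pattern.

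*The algorithm.* Put $z=(k\ell)^5$ and $U_0=\emptyset$. Let $m$ be the least integer with $2^{m(m+1)/2}>k$, so that $m=O(\sqrt{\log(k+1)})$. For $i=1,\dots,m$, obtain $U_i$ from $U_{i-1}$ by Lemma 6 with $h=2^i$. By induction, $|U_i|+1\le z^{(4c)^i}$. Return $U=U_m$.

If $G$ has at most $z^{(4c)^m}$ elements, we skip this computation and return all elements. So the algorithm runs in polynomial time and meets the size bound.

*Correctness:* Let $X$ be a set of at most $k$ elements that meets all short cycles of $G[U]$. Let $R_i$ be the set that Lemma 6 provides for $X$ in round $i$. We claim:

> (∗) For every $i\in[m]$, the set $(X\cap U_i)\cup R_i$ is a transversal of $G$.

Suppose that a short cycle $C$ avoids this set. If $C$ has only one vertex in $S$, regard $C$ as a single link. Otherwise, choose $u\in V(C)\cap S$ and cut $C$ at its other vertices in $S$. This splits $C$ into links, one of which has $u$ as an inner vertex.

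None of these links is hit by $(X\cap U_i)\cup R_i$. By Lemma 6, each can be replaced by a link with the same pattern that lies in $G[U_i]$ and avoids $X$. The replacements form a closed walk of the same length as $C$.

In the first case, this walk is non-backtracking and repeats a vertex. In the second case, it visits $u$ exactly once, through two different edges. Either way it contains a cycle. This is a short cycle of $G[U]$ that avoids $X$, a contradiction. So (∗) holds.

Now let $X$ be a minimum transversal of $G$ or of $G[U]$, with $|X|\le k$. By (∗) and the minimality of $X$,
$$|X\setminus U_i|\le|R_i|\le|X\setminus U_{i-1}|/2^i\qquad(i\in[m]).$$
Hence $|R_m|\le k/2^{m(m+1)/2}<1$. It follows that $R_m=\emptyset$ and $X\subseteq U$. By (∗), $X$ is a transversal of $G$. Since $G[U]$ is a subgraph of $G$, both assertions of the theorem follow. ∎

### 4.2 Matching Lower Bounds

**Theorem 2.** *The following hold for both SCT and VERTEX-SCT.*

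(A) *Fix $m\ge1$ and $\ell\ge\ell_m$. Unless $\mathrm{NP}=\mathrm{coNP}$, there is no compression to $O(k^a)$ bits for any $a<2^m/(2m+4)$. In particular, there is no polynomial kernel in $(k,\ell)$, and the exponent for fixed $\ell$ is at least $2^{(1-o(1))\sqrt{\log\ell}}$.*

(B) *Unless $\mathrm{coNP}\subseteq\mathrm{NSUBEXP}$, there is no compression to $2^{2^{(1-\varepsilon)\sqrt{\log(k+\ell)}}}$ bits for any $\varepsilon>0$.*

*Proof.* Take a nonempty list of at most $t=D^H$ CNF formulas of size at most $s$, and repeat entries to obtain exactly $t$. Reduce each formula to VERTEX COVER. First add isolated edges to equalize the budgets. Then add one nonempty star to each graph to equalize the numbers of edges. Each added component raises the budget by one. This gives common values $\kappa,\mu\le s^{O(1)}$.

Construction 1 and Lemmas 2 and 3 turn the list into one instance $(G,k,\ell)$ that represents its OR. This takes time polynomial in $t+s+k+\ell$. We apply the assumed compression to this instance.

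(A) Here $m$ and $\ell$ are constants. By (2), the output has at most $s^{O(1)}D^{a(2m+4)}$ bits, while $t=D^{2^m}$. Choose $D$ to be a sufficiently large polynomial in $s$. Then the output has at most $t-2$ bits, and $t=s^{O(1)}$. Lemma 1 gives $\mathrm{NP}=\mathrm{coNP}$. The remaining assertions follow from (1).

(B) Put $D=2$, $\ell=\ell_m$, and $m=\lceil C\sqrt{\log s}\,\rceil$ for an integer constant $C$. By (1) and (2),
$$\log(k+\ell)\le m^2+O(m)+O(\log s),$$
where the hidden constants do not depend on $C$. For sufficiently large $C$ and all large $s$, we get $(1-\varepsilon)\sqrt{\log(k+\ell)}\le m-1$.

The output then has at most $2^{2^{m-1}}=\sqrt t\le t-2$ bits. Moreover, $k+\ell=s^{O(1)}$ and $t=2^{2^m}=2^{s^{o(1)}}$. Lemma 1 gives $\mathrm{coNP}\subseteq\mathrm{NSUBEXP}$. ∎

### 4.3 Minimal No-Instances

Call a graph $G$ *$(k,\ell)$-critical* if $(G,k,\ell)$ is a no-instance of SCT and deleting any edge makes it a yes-instance. Let $f(p)$ be the largest number of edges in a $(k,\ell)$-critical graph with $k+\ell\le p$. The next result needs no complexity assumption.

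**Theorem 3.** $\log\log f(p)=\Theta(\sqrt{\log p})$.

*Proof.* On a no-instance, Theorem 1 returns a subgraph that is again a no-instance. On a critical graph it must therefore keep every edge. This gives the upper bound.

For the lower bound, apply Construction 1 and Lemma 2 with $D=2$, $\kappa=0$, and $\ell=\ell_m$, where every $G_x$ is a single edge. We obtain a no-instance with $k+\ell\le2^{m^2+O(m)}$. Let $G'$ be a critical subgraph of it.

For any address $x$, take the hitting set from the proof of Lemma 3 and omit its nodes in the last stage. This set has size $k$, and it hits all clauses except some clauses (d) with address $x$. Hence $G'$ contains the cycle of such a clause for every $x$. Different clauses have edge-disjoint connectors, so $G'$ has at least $2^{2^m}$ edges. ∎

### 4.4 Length-Bounded Edge-Cut

LBEC asks for at most $k$ edges that meet all paths of length less than $\ell$ between two given terminals.

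**Theorem 4.** *For every fixed integer $\gamma\ge1$, LBEC on graphs of girth greater than $\ell/\gamma$ has a kernel of size $(k\ell)^{2^{O(\sqrt{\log(k+1)})}}$.*

*Proof.* If $\ell\ge4\gamma$, put $F=G$ and $r=\lfloor\ell/(4\gamma)\rfloor$. Otherwise, put $r=1$ and let $F$ consist of the edges of $G$ made disjoint. In both cases, the paths to be hit form a single family of $8\gamma$-bundles, which can be listed in polynomial time.

Run the rounds from the proof of Theorem 1 on this family, with $z=8\gamma(k+1)(\ell+1)$. The analogue of (∗) is now exactly the conclusion of Lemma 6. The minimality argument is unchanged, so $G[U]$ together with the terminals is the required kernel. ∎

**Corollary 1.** *Unless $\mathrm{coNP}\subseteq\mathrm{NSUBEXP}$, no NP-hard problem OR-cross-composes into SCT, VERTEX-SCT, or the problem of Theorem 4, parameterized by $k+\ell$.*

*Proof.* Fix a rational $\delta\in(0,1)$ and put $t=2^{\lceil s^\delta\rceil}$. Reduce a list of at most $t$ formulas of size at most $s$ to the source problem. Compose each of the $s^{O(1)}$ equivalence classes, and kernelize the results. The parameters are $s^{O(1)}$, so the kernels have $2^{s^{o(1)}}$ bits in total. For large $s$ this is at most $t-2$, and Lemma 1 applies. Since $\delta$ was arbitrary, $\mathrm{coNP}\subseteq\mathrm{NSUBEXP}$. ∎

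Under this assumption, the cycles of length $o(\ell)$ in the fractal of [6] are therefore unavoidable. Likewise, none of these three problems is WK[1]-hard in the sense of [12], since such hardness would transfer an OR-cross-composition to it.

## 5 Conclusion

Destroying the short cycles of an undirected graph has optimal kernel size $2^{2^{\Theta(\sqrt{\log(k+\ell)})}}$, for both edge and vertex deletion, unless $\mathrm{coNP}\subseteq\mathrm{NSUBEXP}$. The problem can select among superpolynomially many instances, but only through a cascade whose cost drops sharply from stage to stage.

**Outlook.** Two quantitative gaps remain. We have not determined the constant in front of $\sqrt{\log(k+\ell)}$. For fixed $\ell$, the optimal exponent of $k$ lies between $2^{(1-o(1))\sqrt{\log\ell}}$ and $O(\ell)$.

Other problems that have resisted both polynomial kernels and compositions may also have kernels of intermediate size. CLAW-FREE EDGE EDITING, left open in [15], is a natural candidate.
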